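\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\rs}{\mathbin{\widehat+}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\begin{document}
\title{A Wronskian Proof of the Classification of\\
Critical Pairs for Mixed Restricted Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Li determined all pairs of distinct nonempty sets
$A,B\subseteq\F$ whose restricted sumset has exactly
$\min\{p,|A|+|B|-2\}$ elements. We give a shorter proof of their full
theorem, quoting only the theorems of Cauchy--Davenport and Vosper.
We encode restricted addition by a Wronskian. One order computation
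shows that $B\subseteq A$ when $|B|\le|A|$ and $|A|+|B|\le p$.
In the main case, $|A|-|B|\ge3$, a change of variable gives a differential
equation that integrates to a single cubic equation. Its expansion
through level six, done by hand, leaves only arithmetic progressions
and the known exception in $\mathbb F_{13}$. The method also reproves
K\'arolyi's inverse Erd\H{o}s--Heilbronn theorem in $\F$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $A,B$ are nonempty subsets of $\F$,
of sizes $a\ge b$. The Cauchy--Davenport theorem \cite{Cauchy,Davenport}
states that
\[
 |A+B|\ge\min\{p,a+b-1\}.
\]
By Vosper's theorem \cite{Vosper}, if $b\ge2$ and $|A+B|=a+b-1\le p-2$,
then the two sets are arithmetic progressions with the same difference.

Forbidding equal summands gives the restricted sumset
\[
 A\rs B=\{r+s:r\in A,\ s\in B,\ r\ne s\}.
\]
Dias da Silva and Hamidoune \cite{DH} proved the Erd\H{o}s--Heilbronn
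conjecture $|A\rs A|\ge\min\{p,2a-3\}$. K\'arolyi \cite{Karolyi} showed
that only progressions attain this bound when $a\ge5$ and $2a-3<p$.
For $A\ne B$ one has
\begin{equation}\label{anr}
 |A\rs B|\ge\min\{p,a+b-2\},
\end{equation}
by Alon, Nathanson, and Ruzsa \cite{ANR95,ANR96} if $a>b$ and by
K\'arolyi \cite{KarolyiExceptional} if $a=b$.

A pair of distinct sets is \emph{critical} if equality holds in
\eqref{anr}. This property is preserved when one invertible affine map
is applied to both sets, and we call such pairs \emph{equivalent}.
We write $[r,s]$ for the set of residues of $r,r+1,\dots,s$, and $A^c$
for $\F\setminus A$.

\subsection{Prior results and the remaining difficulty}

Liu and Qian \cite{LQ} studied critical pairs in which one set is a
progression, and those with $B\subset A$ and $a-b\le2$. They conjectured
that for $b\ge3$, $a\ge b+3$, and $a+b\le p$, every critical pair is
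equivalent to $([0,a-1],[0,b-1])$. Counterexamples with $a+b=p$ appear in
\cite{LLL}. Li, Li, and Yuan \cite{HLY} classified all critical pairs
with $a+b=p$ and found a further counterexample in $\mathbb F_{13}$.
Equal sizes $a=b\ge5$ were treated in \cite{DGHM}. Li, Long, and Liang
\cite[Sections 3--5]{LLL} observed that Vosper's theorem gives the
conjectured form once the restriction is known to remove just one sum.

The complete classification is due to Zhang and Li \cite{ZL}, and theirs
is the only earlier proof we know. Its difficulty lies in the
\emph{large-gap interior}
\begin{equation}\label{range}
 b\ge3,\qquad a\ge b+3,\qquad a+b\le p-1.
\end{equation}
There they derive a matrix recursion for the coefficients of three root
polynomials and prove a rank theorem for it. They then eliminate three
branches by long symbolic calculations in two parameters, with separate
endpoint arguments for $b=3,4,5$. Their proof also uses inverse theorems
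from \cite{Karolyi,LQ,DGHM,HLY}. Our aim is to replace this machinery.

\subsection{The classification}

For integers $r,s\ge0$, put
\begin{align*}
 B_{r,s}&=\{-2i:0\le i<r\}\cup\{2j+1:0\le j<s\},\\
 K_{r,s}&=\{2i:1\le i\le r\}\cup\{-2j-1:0\le j<s\}.
\end{align*}
In $\mathbb F_{13}$, put $A_*=\{0,1,3,7,8,9,11\}$ and $B_*=\{0,1,3,9\}$.
This is the pair of \cite[Example 4.1]{HLY}. It is the image under
$s\mapsto2s+1$ of the representative used in \cite{ZL}.

\begin{theorem}[Zhang--Li]\label{main}
Let $A\ne B$ be nonempty subsets of $\F$, of sizes $a\ge b$.
The pair $(A,B)$ is critical exactly when it is equivalent to a pair in
Table~\ref{total}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The critical pairs.}\label{total}
\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{.72\textwidth}@{}}
\toprule
Sizes&Form\\
\midrule
$a+b\ge p+2$&Any pair.\\
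$a+b=p+1$&$A=(2h-B)^c\cup\{h\}$ with $h\in B$.\\
$a+b=p$&$A=K_{r,s}^c$, $B=B_{r,s}$ with $r+s=b$.\\
\midrule
\multicolumn{2}{@{}l}{\emph{The interior, $a+b\le p-1$:}}\\
$a=b$&None.\\
$a>b=1$&$B\subset A$.\\
$a>b=2$&$B=\{0,1\}$, and $A$ is $[0,a-1]$, $[2-a,1]$, or
 $\{0,1\}\cup[\ell,\ell+a-3]$ with $3\le\ell\le p-a+1$.\\
$(a,b)=(4,3)$&$B\subset A$, and $A=2h-A$ for some $h\in\F$.\\
$b\ge4$, $a=b+1$&$B\subset A=[0,b]$.\\
$b\ge3$, $a=b+2$&$B\subset A=[0,b+1]$, and $A\setminus B$ is
 $\{0,1\}$, $\{0,2\}$, $\{b-1,b+1\}$, or $\{b,b+1\}$.\\
$b\ge3$, $a\ge b+3$&$([0,a-1],[0,b-1])$, or $(A_*,B_*)$ with $p=13$.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Proof strategy}

A nonzero polynomial of degree less than $p$ with $k$ terms vanishes at
$1$ to order less than $k$. The Wronskian of polynomials supported on $A$
and $B$ is supported on $A\rs B$. These two facts give \eqref{anr} for
$a>b$. In the language of moments this is Yang's proof \cite{Yang},
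which extends a method of Das; see also Petrov \cite{Petrov} for the
group-ring viewpoint. A small variation gives $B\subseteq A$
(Lemma~\ref{contain}). In \cite{ZL}, containment for small gaps is instead
deduced from the large-gap theorem.

The main step is to take the polynomial $g$ supported on $B$ with the
highest order of vanishing, and to use its logarithmic derivative $x$ as
the independent variable. Criticality then gives a differential system
with one exponent parameter $e$, and this system has a first integral.
We obtain it twice, from $(A,B)$ and from $B$ and the missing sums,
because the two versions hold to different precisions. Apart from the
$\mathbb F_{13}$ case, only the trivial solution survives. The restriction
then removes one sum, and Vosper's theorem applies as in \cite{LLL}.

A finite calculation remains. It rests on ten coefficients of degree at
most five in $e$, and Appendix~\ref{checks} displays the intermediate
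steps. Comparing low-order coefficients is the approach of
\cite{Karolyi,ZL}, and the reflection condition \eqref{reflection} is the
starting point of \cite{ZL}. Filtration by a valuation is used for a
linear Vosper theorem in \cite{BSZ}. Spaces with few independent
Wronskians, ordinary or weighted, occur in the theory of Gaussian maps
\cite{CM,BF}. We use no result from these papers.

\section{Differential and coefficient framework}

Subsection~\ref{encoding} sets up the encoding and proves containment.
Subsection~\ref{systems} derives and integrates the two systems.
Subsection~\ref{compatibility} eliminates their nontrivial solutions.

\subsection{Group-algebra encoding and Wronskian tools}\label{encoding}

For any pair $(A,B)$, put
\[
 S=A\rs B,\qquad H=\{h\in\F:2h\notin S\},\qquad m=|H|,\qquad
 I=A\cap B\cap H.
\]
The sums removed by the restriction are the $2h$ with $h\in I$, and each
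has the unique representation $h+h$. So $|A+B|=|S|+|I|$. By the
definition of $H$,
\begin{equation}\label{reflection}
 2h-s\in A^c\qquad(h\in H,\ s\in B,\ s\ne h).
\end{equation}

We work in $\F((t))$, with $z=1+t$ and the derivation $D=z\,d/dt$.
Thus $Dz^s=sz^s$. The \emph{order} of a series is its $t$-adic valuation,
and $D$ lowers any order prime to $p$ by exactly one. Since $z^p=1+t^p$,
the ring $\F[[t]]/(t^p)$ is the group algebra of $\F$, with basis
$(z^s)_{s\in\F}$. For $E\subseteq\F$, let $V_E$ be the span of the $z^s$
with $s\in E$, represented in $\{0,\dots,p-1\}$. This space is
$D$-invariant. Put
\[
 \overline V_E=V_E+t^p\F[[t]],\qquad
 f_E=\sum_{s\in E}\frac{z^s}{\prod_{r\in E\setminus\{s\}}(s-r)}.
\]

\begin{lemma}\label{orders}
For $0\le i<|E|$, the element $D^if_E$ has order $|E|-1-i$. These
elements form a basis of $V_E$. Hence every element of $\overline V_E$
has order less than $|E|$ or at least $p$.
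\end{lemma}
\begin{proof}
The coefficient of $t^n$ in $z^s$ is $\binom sn$, a polynomial of degree
$n$ in $s$ when $n<p$. By Lagrange interpolation, the coefficient of
$t^n$ in $f_E$ is $0$ for $n<|E|-1$ and is $1/n!$ for $n=|E|-1$.
Now apply $D$ repeatedly.
\end{proof}

For $F=\sum F_rz^r\in V_A$ and $G=\sum G_sz^s\in V_B$, we have
\begin{equation}\label{wronskian}
 W(F,G):=G\,DF-F\,DG=\sum_{r,s}(r-s)F_rG_sz^{r+s}\in\overline V_S.
\end{equation}
If two series have distinct orders $i,j\in\{0,\dots,p-1\}$, their
Wronskian has order $i+j-1$. Also, for $h\in I$, the coefficient of
$z^{2h}$ in the group algebra satisfies
\begin{equation}\label{isolated}
 [z^{2h}]\,(D^if_A)(D^jf_B)=c_hh^{i+j},
\end{equation}
where $c_h\ne0$ does not depend on $i,j$.

\begin{lemma}\label{contain}
Let $a\ge b$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $B\nsubseteq A$ and $a+b\le p$, then $|S|\ge a+b-1$.
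\item If $A\ne B$ and $a+b\le p+1$, then $|S|\ge a+b-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $V_A$ contains elements of orders $0,\dots,a-1$, there is
$F\in V_A$ such that $R=F-f_B$ has order $n\ge a$. The element
$R\in V_{A\cup B}$ is nonzero because $B\nsubseteq A$. So
$n\le a+b-1<p$. Put $i=\lfloor(n-a)/2\rfloor\le b-1$. Then
\[
 W(D^iF,D^if_B)=W(D^iR,D^if_B)
\]
lies in $\overline V_S$ and has order $n+b-2-2i\in\{a+b-2,a+b-1\}$.
This order is less than $p$, and therefore less than $|S|$.

(ii) If $a>b$, then $W(f_A,f_B)$ has order $a+b-3<p$. If $a=b\ge2$,
delete one point of $B$, keeping a point outside $A$, and apply (i).
The case $a=b=1$ is trivial.
\end{proof}

We now change variable. Suppose that $b\ge3$, and put
\[
 g=f_B,\qquad x=\frac{Dg}{g},\qquad y=\frac{D^2g}{g},\qquad
 \delta=Dx=y-x^2.
\]
As $x=(b-1)/t+\cdots$, we have $\F((t))=\F((1/x))$. The \emph{degree}
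of a series in $x$ is minus its order, and $O(x^n)$ denotes a series of
degree at most $n$. A prime denotes $d/dx$, so that $DF=\delta F'$.
The leading terms are
\begin{equation}\label{leading}
 \delta=-\frac{x^2}{b-1}+O(x),\qquad y=\frac{b-2}{b-1}x^2+O(x).
\end{equation}
In particular, $y''$ has degree exactly $0$. Put
\[
 \mathcal U=V_A/g,\qquad \mathcal W=\overline V_S/(g^2\delta).
\]
Taking $G=g,Dg,D^2g$ in \eqref{wronskian} gives
\begin{equation}\label{brackets}
 \phi',\quad x\phi'-\phi,\quad y\phi'-y'\phi\ \in\ \mathcal W
 \qquad(\phi\in\mathcal U).
\end{equation}
These three series have derivatives $\phi''$, $x\phi''$, and
$y\phi''-y''\phi$.

Our equations will hold to finite precision. Each has a \emph{nominal
degree} $n$, the degree of its terms when every factor is given its
stated degree or degree bound and every differentiation counts $-1$.
The coefficient of $x^{n-j}$ is at \emph{level} $j$. Once a
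\emph{precision} $N$ is fixed, $F\approx G$ means that levels
$0,\dots,N$ agree, that is, $F-G=O(x^{n-N-1})$. Such a relation may be
differentiated, multiplied by a series, or divided by a series of known
degree, with no loss of precision. It is unaffected by a shift of $x$.

\subsection{Two differential systems and their first integral}\label{systems}

For the rest of this section, $(A,B)$ is critical and satisfies
\eqref{range}. Put $d=a-b$. Then $d,m\ge3$ and
\begin{equation}\label{size}
 p=2b+d+m-2\ge d+m+4.
\end{equation}
In particular, $d+m$ is odd and $p\ge11$.

A \emph{system of exponent $e$ and precision $N$} consists of a series
$\Psi$ of degree exactly $e$, a polynomial $P(x)$ of degree at most $3$,
and a series $Y$ such that $y-Y$ is a polynomial of degree at most $2$,
satisfying
\begin{equation}\label{system}
 (P\Psi)'\approx Y\Psi,\qquad (Y\Psi)''\approx y''\Psi.
\end{equation}
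It may also satisfy the supplementary conditions
\begin{align}
 (Q\Psi)'&\approx P\Psi
 &&\text{for a polynomial $Q$ of degree at most $4$},\tag{Q}\label{Q}\\
 (Y+\delta)\Psi'&\approx L\Psi
 &&\text{for a polynomial $L$ of degree at most $1$}.\tag{L}\label{L}
\end{align}

\begin{lemma}[First system]\label{first}
There is a system with $e=-d-2$ and $N=m+1$ that satisfies \eqref{Q}.
Moreover, for some constants $\mu_0,\mu_1,\mu_2$,
\begin{equation}\label{recover}
 f_A/g\approx Y\Psi,\qquad
 (Df_A)/g\approx(\mu_0+\mu_1x)Y\Psi+\mu_2P\Psi.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{orders}, $\mathcal U$ has a basis with degrees
$-d,\dots,b-1$, and every element of $\mathcal W$ of degree less than
$-d-1$ is $O(x^{-d-m-2})$.

Let $\phi_0=f_A/g$, of degree $-d$, and let $\rho=\phi_0''$, of degree
$-d-2$. For $n=1,\dots,d-1$ in turn, choose $\phi_n\in\mathcal U$ of
degree $n-d$ so that $\phi_n'$ and $x\phi_{n-1}'-\phi_{n-1}$ agree in
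all degrees at least $-d-1$. This is possible because the basis elements
of degrees $-d,\dots,n-d$ have derivatives of degrees
$-d-1,\dots,n-d-1$. The difference lies in $\mathcal W$, so it is
$O(x^{-d-m-2})$. Hence
\begin{equation}\label{phirec}
 \phi_n'\approx x\phi_{n-1}'-\phi_{n-1},\qquad \phi_n''\approx x^n\rho.
\end{equation}

By Lemma~\ref{contain}, $B\subseteq A$. Thus $x\in\mathcal U$, and
$1\in\mathcal W$. The series
\[
 \phi_0',\quad x\phi_0'-\phi_0,\quad\dots,\quad
 x\phi_{d-1}'-\phi_{d-1},\quad 1
\]
therefore lie in $\mathcal W$. They have degrees $-d-1,-d,\dots,-1,0$,
and their derivatives are $\rho,x\rho,\dots,x^d\rho,0$ to precision $N$.
For $n=0,1,2$, the element $y\phi_n'-y'\phi_n$ of $\mathcal W$ has degree
at most $n+1-d\le0$. Up to $O(x^{-d-m-2})$, it is a linear combination
of the first $n+3$ series in the list. Differentiating gives
\[
 y\phi_n''-y''\phi_n\approx M_n\rho
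\]
with a polynomial $M_n$ of degree at most $n+2$. With $\Psi=\rho/y''$,
this reads $\phi_n\approx(x^ny-M_n)\Psi$. Put $Y=y-M_0$,
$P=(M_1-xM_0)/2$, and $Q=-(M_2-2xM_1+x^2M_0)/6$. Then
\[
 \phi_0\approx Y\Psi,\qquad x\phi_0-\phi_1\approx2P\Psi,\qquad
 x^2\phi_0-2x\phi_1+\phi_2\approx6Q\Psi.
\]
By \eqref{phirec}, the last two left sides have derivatives $2\phi_0$ and
$3(x\phi_0-\phi_1)$ to precision $N$. Together with $\phi_0''=y''\Psi$,
this proves \eqref{system} and \eqref{Q}. Finally,
$(Df_A)/g\in\mathcal U$ has degree $1-d$, so it is a combination of
$\phi_0$ and $\phi_1$. This gives \eqref{recover}.
\end{proof}

\begin{lemma}[Second system]\label{second}
There is a system with $e=N=d+2$ that satisfies \eqref{L}, and that also
satisfies \eqref{Q} if $m\ge4$.
\end{lemma}
\begin{proof}
Let $C=\{-2h:h\in H\}$. For $F\in V_C$ and $G\in V_B$, condition
\eqref{reflection} gives
\[
 G\,DF+2F\,DG=\sum_{h\in H,\ s\in B}2(s-h)F_{-2h}G_sz^{s-2h}
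 \in\overline V_{-A^c}.
\]
Put $\mathcal U^*=x^pg^2V_C$ and
$\mathcal W^*=x^pg\,\overline V_{-A^c}/\delta$. The factor $x^p$ has
derivative zero and only shifts degrees. Taking $G=g,Dg$ shows that
\[
 k',\quad xk'+2k\ \in\ \mathcal W^*\qquad(k\in\mathcal U^*).
\]
Note that $|A^c|=b+m-2$. By Lemma~\ref{orders} and \eqref{size},
$\mathcal U^*$ has a basis with degrees $d+1,\dots,d+m$, and every
element of $\mathcal W^*$ of degree less than $d$ is $O(x^{-b-1})$.
Cancelling leading terms as before, we obtain a basis
$k_0,\dots,k_{m-1}$ of $\mathcal U^*$ with $\deg k_n=d+1+n$ and
\[
 k_n'=xk_{n-1}'+2k_{n-1}+O(x^{-b-1})\qquad(1\le n<m).
\]

Put $\Psi=k_1-xk_0$. Then $\Psi'=k_0+O(x^{-b-1})$, so $\Psi$ has degree
$d+2$. We claim that
\[
 k_n=(x^n\Psi)'+O(x^{n-2}),\qquad\text{that is,}\qquad
 k_n\approx(x^n\Psi)'.
\]
This is immediate for $n=0,1$. For $n\ge2$, use
$(x^n\Psi)''=x(x^{n-1}\Psi)''+2(x^{n-1}\Psi)'$. By induction,
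$k_n-(x^n\Psi)'$ has derivative $O(x^{n-3})$. Its degree is less than
$p$, and so is at most $n-2$.

The $D$-invariance of $V_C$ means that $\mathcal U^*$ is invariant under
$k\mapsto\delta k'-2xk$. Hence, for $0\le n<m$, there is a polynomial
$M_n$ of degree at most $n+1$ with
\[
 \delta(x^n\Psi)''-2x(x^n\Psi)'\approx(M_n\Psi)'.
\]
Multiply the $i$th of these equations by $\binom ni(-x)^{n-i}$ and sum
over $0\le i\le n$. With $L_n=\sum_i\binom ni(-x)^{n-i}M_i$, the results
for $n=0,1,2,3$ are
\begin{align}
 \delta\Psi''-2x\Psi'&\approx(L_0\Psi)',\label{r0}\\
 2\delta\Psi'-2x\Psi&\approx(L_1\Psi)'+L_0\Psi,\label{r1}\\
 2\delta\Psi&\approx(L_2\Psi)'+2L_1\Psi,\label{r2}\\
 0&\approx(L_3\Psi)'+3L_2\Psi\qquad(\text{if }m\ge4).\label{r3}
\end{align}
Put $Y=\delta-L_1$ and $P=L_2/2$. Then \eqref{r2} is the first equation
of \eqref{system}, \eqref{r3} is \eqref{Q} with $Q=-L_3/6$, and
\eqref{r1} is \eqref{L} with $L=2x+L_0+L_1'$. Since $y'=\delta'+2x$,
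equation \eqref{r1} also gives
\[
 (Y\Psi)'\approx y'\Psi-\delta\Psi'+L_0\Psi.
\]
Differentiating and using \eqref{r0}, we get $(Y\Psi)''\approx y''\Psi$.
\end{proof}

We solve both systems at once. By \eqref{size} and $d\ge3$, each satisfies
\begin{equation}\label{units}
 p\nmid e+i\quad(-3\le i\le4),\qquad p\nmid e+3-j\quad(0\le j\le N).
\end{equation}
We cancel these factors freely. By \eqref{leading} and level $0$ of
\eqref{system}, $Y=cZ$, where $Z=x^2+O(x)$ and
\begin{equation}\label{cvalue}
 c=\frac{2(b-2)}{(b-1)(e+1)(e+2)}\ne0.
\end{equation}
Thus $P$ has degree exactly $3$, and $Q$, when present, has degree
exactly $4$. Rescale them to be monic, so that
\begin{equation}\label{monic}
 (P\Psi)'\approx(e+3)Z\Psi,\qquad (Q\Psi)'\approx(e+4)P\Psi.
\end{equation}
Put $\eps=e+1$ and $\chi=e\Psi/\Psi'$. Choose the shift $X=x-x_0$ that
removes the quadratic term of $P$, and write
\[
 P=X^3+3\eps^2(\alpha X+\beta),\qquad
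 Z=X^2(1+\eps u),\qquad \chi=X(1+\eps v),
\]
where $u=\sum_{j\ge1}u_jX^{-j}$ and $v=\sum_{j\ge1}v_jX^{-j}$.
These quantities depend on which system is used.

\begin{lemma}\label{cubic}
In either system,
\begin{equation}\label{integral}
 Z^2\approx P\chi,\qquad (e+3)Z^3-P'Z^2\approx eP^2.
\end{equation}
If $\alpha=\beta=0$, then $Z\approx X^2$. In general $u_1=v_1=0$, and
the following values hold for $j\le N$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 j&u_j&v_j\\ \hline
 2&(2e+1)\alpha&(e-1)\alpha\\
 3&2e\beta&(e-3)\beta\\
 4&-e^2(e+2)\alpha^2&-(e+2)(e^2-3e-2)\alpha^2\\
 5&-2e(e^2+2e-1)\alpha\beta&-2(e^3-2e^2-13e-6)\alpha\beta\\
 6&\frac23e(e+2)(2e^3+4e^2-2e-1)\alpha^3
  &\frac13(e+2)(5e^4-11e^3-77e^2-67e-18)\alpha^3\\
  &\quad{}-e(e-1)(e+3)\beta^2&\quad{}-(e+3)(e^2-6e-3)\beta^2
\end{array}
\]
\end{lemma}
\begin{proof}
Since $y''-Y''$ is constant, the second equation of \eqref{system} says
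that $2Z'\Psi'+Z\Psi''\approx\kappa\Psi$ for a constant $\kappa$.
Level $0$ gives $\kappa=e(e+3)$. Multiplying by $Z$ and using
\eqref{monic}, we find
\[
 (Z^2\Psi')'\approx e(P\Psi)'.
\]
The second part of \eqref{units} allows us to integrate levels
$0,\dots,N$. Thus $Z^2\Psi'\approx eP\Psi$, which is $Z^2\approx P\chi$.
By \eqref{monic}, $(e+3)Z\approx P'+eP/\chi$. Eliminating $\chi$ gives
the cubic equation.

With $\pi=\alpha X^{-2}+\beta X^{-3}$, the equations \eqref{integral}
become, in nominal degree $0$,
\begin{align}
 u&\approx\alpha X^{-2}(1+\eps u)^2+2e\pi+3e\eps^2\pi^2
      -(e+2)u^2-\tfrac13\eps(e+3)u^3,\label{urec}\\
 v&\approx2u+\eps u^2-3\eps\pi(1+\eps v).\label{vrec}
\end{align}
These determine the coefficients successively, and all are zero if
$\alpha=\beta=0$. Levels $2$ to $6$ give the table; see
Appendix~\ref{checks}.
\end{proof}

\subsection{Finite compatibility and rigidity}\label{compatibility}

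Call the pair \emph{flat} if $y$ is a polynomial in $x$ up to
$O(x^{-3})$. In either system this means $u_3=u_4=0$. Both have $N\ge4$,
so in either system \emph{the pair is flat if and only if
$\alpha=\beta=0$}. We now see what the supplementary conditions say
about $\alpha$ and $\beta$. Coefficient equations are read in $\F$.

\begin{lemma}\label{Qlemma}
Suppose that one of the two systems satisfies \eqref{Q}. If $N\ge5$, then
$\alpha\beta=0$. If $N\ge6$ and the pair is not flat, then $\beta=0$ and
$p\mid2e+1$.
\end{lemma}
\begin{proof}
Define $R=X^3+r_1X^2+r_2X+r_3$ by $eR=(e+4)P-Q'$. By \eqref{monic},
$Q\approx R\chi$. Substituting levels $1,2,3$ of this relation into the
definition of $R$ gives $r_1=0$ and
\[
 (e+2)r_2=3(e+4)\eps^2\alpha-2\eps v_2,\qquad
 r_3=3(e+4)\eps\beta-v_3.
\]
So $r_2=(e+1)(3e+7)\alpha$ and $r_3=(e+3)(3e+5)\beta$. The polynomial $Q$
has no terms at levels $5$ and $6$. When $N\ge5$ and $N\ge6$,
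respectively, this gives
\begin{align}
 0&=v_5+r_2v_3+r_3v_2=4(e-1)(e+2)(e+3)\alpha\beta,\label{Q5}\\
 0&=v_6+r_2v_4+r_3v_3\notag\\
  &=\tfrac23(e-2)(e+3)\bigl(3(e+3)\beta^2-(2e+1)(e+2)^2\alpha^3\bigr).
 \label{Q6}
\end{align}
By \eqref{Q6}, $\alpha=0$ implies $\beta=0$. Both claims follow.
\end{proof}

\begin{lemma}\label{Llemma}
In the second system, put $\Delta=d^2-10-3m$. There is a constant $\tau$,
which vanishes exactly when $L$ is a multiple of $X$, such that
\begin{align}
 \Delta\beta+(e-1)\tau\alpha&=0,\label{L3}\\
 (e-3)\tau\beta-(e+2)^2(d^2-6-m)\alpha^2&=0.\label{L4}
\end{align}
If $m=3$, the pair is flat.
\end{lemma}
\begin{proof}
Condition \eqref{L} says that $Y+\delta\approx L\chi/e$. Its level $0$
determines the leading coefficient of $L$. Using \eqref{leading},
\eqref{cvalue}, and $e+m=p-2(b-2)$, we may write
\[
 \frac{L}{ec}=X+\frac{\eps}{e+m}\bigl((e+2)X+\tau\bigr).
\]
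Since $Y+\delta-2cZ$ is a polynomial, the levels $3\le j\le N$ give
\begin{equation}\label{Lj}
 (e+2)v_j+\tau v_{j-1}=(e+m)w_j,\qquad w_j:=(2u_j-v_j)/\eps.
\end{equation}
From the table,
\[
 w_3=3\beta,\qquad w_4=-(e+2)^2\alpha^2,\qquad
 w_5=-2(e+2)(e+3)\alpha\beta.
\]
As $e=d+2$, the cases $j=3,4$ are \eqref{L3} and \eqref{L4}.

Let $m=3$. Then $d$ is even, so $d\ge4$ and $N\ge6$. Also
$\Delta=e^2-4e-15$. The case $j=5$ of \eqref{Lj} becomes
\[
 2(e+1)\Delta\alpha\beta+(e^2-3e-2)\tau\alpha^2=0.
\]
By \eqref{L3}, this is $e(e+3)\tau\alpha^2=0$. If $\alpha\ne0$, then
$\tau=0$, and \eqref{L4} gives $p\mid(d-3)(d+3)$, contrary to
\eqref{size}. So $\alpha=0$, and $\Delta\beta=0$ by \eqref{L3}.
Now $w_6=-(e+3)^2\beta^2$, and the case $j=6$ becomes
\[
 (e+1)(\Delta-2e)\beta^2=0.
\]
Hence $\beta=0$.
\end{proof}

The factors $d^2-10-3m$ and $d^2-6-m$ are the quantities called
$\Delta_3$ and $\Psi_4$ in \cite{ZL}.

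\begin{proposition}\label{rigidity}
For a critical pair satisfying \eqref{range}, either $|I|\le1$, or
$(p,a,b)=(13,7,4)$ and $B$ is an affine image of $B_*$.
\end{proposition}
\begin{proof}
\emph{The flat case.} In the first system, $P=X^3$ and $Z\approx X^2$.
So \eqref{recover} gives $Df_A\approx(\lambda x+\mu)f_A$ for some
constants $\lambda,\mu$. The leading terms show that
$\lambda=(a-1)/(b-1)\ne1$. Since $N=m+1$, the series
\[
 g\,Df_A-\lambda f_A\,Dg-\mu f_Ag
\]
has order at least $(a+b-3)+(m+2)>p$. It is therefore zero in the group
algebra. By \eqref{isolated}, $(1-\lambda)h=\mu$ for every $h\in I$.
Thus $|I|\le1$.

\emph{The other case.} Suppose that the pair is not flat. Then $m\ge4$
by Lemma~\ref{Llemma}. Applying Lemma~\ref{Qlemma} to the first system
gives
\begin{equation}\label{alternative}
 m=4\qquad\text{or}\qquad p\mid2d+3.
\end{equation}
From here on we use the second system. It satisfies \eqref{Q} and has
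$N\ge5$, so exactly one of $\alpha,\beta$ is nonzero. By \eqref{L3} and
\eqref{L4}, $\tau=0$, and
\[
 \text{either}\quad\beta=0,\ \ m\equiv d^2-6,\qquad
 \text{or}\quad\alpha=0,\ \ 3m\equiv d^2-10\pmod p.
\]

If $d\ge4$, then $N\ge6$, and Lemma~\ref{Qlemma} gives $\beta=0$ and
$p\mid2d+5$. Hence $4m\equiv(2d)^2-24\equiv1$. Now \eqref{alternative}
gives $p\mid15$ or $p\mid2$, which is impossible. So $d=3$. As $p\nmid9$,
\eqref{alternative} gives $m=4$. Since $4\not\equiv3$, we must have
$\alpha=0$ and $12\equiv-1$. Thus $p=13$, and $(a,b)=(7,4)$ by
\eqref{size}.

It remains to find $B$. We have $\alpha=\tau=0$ and $N=5$. The table and
the relation $\delta\approx L\chi/e-cZ$ give
$\delta=-X^2/3+\theta/X+O(X^{-4})$ for some constant $\theta$.
The elements $g_n=((D-x_0)^ng)/g$ of $V_B/g$ satisfy $g_1=X$ and
$g_{n+1}=\delta g_n'+Xg_n$. Hence
\begin{gather*}
 g_2=\tfrac23X^2+\theta X^{-1}+O(X^{-4}),\qquad
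 g_3=\tfrac29X^3+\tfrac83\theta+O(X^{-3}),\\
 g_4=\tfrac{10}3\theta X+O(X^{-2}).
\end{gather*}
No nonzero element of $V_B/g$ has negative degree, so
$g_4=\frac{10}3\theta g_1$. As $g$ has a nonzero coefficient at every
point of $B$, the set $B-x_0$ consists of the four roots of
$s^4=\frac{10}3\theta s$. A dilation turns these into $0$ and the cube
roots of unity $1,3,9$.
\end{proof}

\section{Classification of critical pairs}

We treat the large-gap interior first, then the rest of the interior,
and finally the range $a+b\ge p$. The elementary counts for $b\le2$, for
the deleted points, and for $a+b\ge p+1$ follow \cite{ZL}.

\subsection{The large-gap interior}

\begin{proposition}\label{large}
Under \eqref{range}, a pair is critical if and only if it is equivalent
to $([0,a-1],[0,b-1])$ or, with $p=13$, to $(A_*,B_*)$.
\end{proposition}
\begin{proof}
Let the pair be critical, and apply Proposition~\ref{rigidity}.
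Suppose that $|I|\le1$. Since $|A+B|=a+b-2+|I|$, Cauchy--Davenport gives
$I=\{h\}$ and $|A+B|=a+b-1\le p-2$. By Vosper's theorem, $A$ and $B$ are
intervals after a common dilation. Only the two ends of $A+B$ have a
unique representation, and $h+h$ is one of them. So $h$ is the first
point of both intervals or the last point of both. This gives the first
form.

Otherwise we may assume that $p=13$, $B=B_*$, and $|H|=4$. The twelve
nonzero differences of $B_*$ are distinct. So any two of the four sets
$2h-B$, $h\in H$, share at most one point, and their union has at least
$16-6=10$ points. By \eqref{reflection}, this union lies in $A^c\cup I$.
As $|A^c|=6$, we get $|I|\ge4$, and so $H=I=B$. Now
\[
 \{2h-s:h,s\in B_*,\ h\ne s\}=\{2,4,5,6,10,12\}=A_*^c,
\]
and \eqref{reflection} forces $A=A_*$.

Conversely, the last display shows that $A_*\rs B_*$ misses the four
sums $2h$ with $h\in B_*$. Also $[0,a-1]\rs[0,b-1]\subseteq[1,a+b-2]$.
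Both pairs are critical by Lemma~\ref{contain}(ii).
\end{proof}

\subsection{Small summands and gaps at most two}

By Lemma~\ref{contain}(i), every interior critical pair has
$B\subsetneq A$. In particular, there is none with $a=b$.

\begin{proposition}\label{smallb}
For $a+b\le p-1$, $a>b$, and $b\le2$, the critical pairs are those in
Table~\ref{total}.
\end{proposition}
\begin{proof}
We may assume that $B\subset A$. If $b=1$, then $|S|=a-1$, so the pair is
critical. If $b=2$, normalize $B=\{0,1\}$, and let $A$ consist of $k$
maximal intervals. Then $|A+B|=a+k$, so criticality means $k=|I|$.
Here $0\in I$ exactly when $-1\notin A$, and $1\in I$ exactly when
$2\notin A$. Thus $k=|I|=1$ means that $A$ is an interval beginning at
$0$ or ending at $1$. Likewise, $k=|I|=2$ means that $A$ is the union of
$\{0,1\}$ and an interval in $[3,p-2]$.
\end{proof}

We shall twice use the following picture. Any two missing sums can be
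normalized to $0$ and $2$. Joining distinct elements of $\F$ whose sum
is $0$ or $2$ gives a path through all $p$ elements:
\begin{equation}\label{path}
 0,\ 2,\ -2,\ 4,\ -4,\ \dots,\ -3,\ 3,\ -1,\ 1.
\end{equation}

The next lemma is K\'arolyi's theorem \cite{Karolyi}. Its proof is a
simpler version of that of Lemma~\ref{first}.

\begin{lemma}\label{self}
If $a\ge5$ and $|A\rs A|\le2a-3<p$, then $A$ is an arithmetic
progression.
\end{lemma}
\begin{proof}
If $2a-1=p$, normalize two missing sums to $0,2$. Then $A$ consists of
$(p+1)/2$ pairwise nonadjacent vertices of \eqref{path}, so it is the
progression $0,-2,-4,\dots,1$.

Otherwise $2a-1\le p-2$. Use Subsection~\ref{encoding} with $B=A$ and
precision $N=p-2a+5$. The space $\mathcal U$ has a basis with degrees
$0,\dots,a-1$, and every element of $\mathcal W$ of negative degree is
$O(x^{1-N})$. Starting from $\phi_2=y$ and cancelling leading terms, we
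find $\phi_3,\phi_4\in\mathcal U$ of degrees $3,4$ with
\[
 \phi_n'\approx x\phi_{n-1}'-\phi_{n-1},\qquad
 \phi_n''\approx x^{n-2}y''.
\]
The elements $1$, $y'$, and $x\phi_n'-\phi_n$ ($n=2,3,4$) of $\mathcal W$
have degrees $0,\dots,4$. By \eqref{brackets}, $y\phi_3'-y'\phi_3$ is a
combination of them up to $O(x^{1-N})$. Differentiating gives
$y\phi_3''-y''\phi_3\approx My''$, with a polynomial $M$ of degree at
most $3$. Hence $\phi_3\approx xy-M$. Differentiating again,
\[
 xy'-y\approx xy'+y-M'.
\]
So $y\approx\lambda x^2+\mu x+\nu$ for some constants, and $\lambda\ne1$
by \eqref{leading}. Therefore
\[
 g\,D^2g-\lambda(Dg)^2-\mu g\,Dg-\nu g^2
\]
has order at least $(2a-4)+(N+1)>p$. By \eqref{isolated}, every $h\in I$
satisfies $(1-\lambda)h^2=\mu h+\nu$. Thus $|I|\le2$ and
$|A+A|\le2a-1\le p-2$. The theorems of Cauchy--Davenport and Vosper
finish the proof.
\end{proof}

\begin{proposition}\label{smallgap}
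For $a+b\le p-1$, $b\ge3$, and $a-b\in\{1,2\}$, the critical pairs are
those in Table~\ref{total}.
\end{proposition}
\begin{proof}
Again we may assume that $B\subset A$. Note that $2a-3<p$, and that
$[0,a-1]\rs[0,a-1]=[1,2a-3]$.

If $a-b=1$, then $S=A\rs A$, and criticality means $|A\rs A|=2a-3$.
For $a\ge5$, Lemma~\ref{self} shows that this holds exactly for
progressions. For $a=4$, two of the six pairs in $A$ can have equal sums
only if they are complementary. As $p$ is odd, two such coincidences
would make two points of $A$ equal. So $|A\rs A|=5$ exactly when $A$
splits into two pairs with the same sum $2h$, that is, when $A=2h-A$.

If $a-b=2$, write $A\setminus B=\{r,s\}$. Then $A\rs A=S\cup\{r+s\}$.
Criticality gives $|A\rs A|\le2a-3$, so by Lemma~\ref{self} we may take
$A=[0,a-1]$. For this $A$, the pair is critical exactly when no other
two-element subset has sum $r+s$. This means that $r+s$ is $1$, $2$,
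$2a-4$, or $2a-3$, which gives the four listed sets.
\end{proof}

\subsection{The boundary and saturation}

The case $a+b=p$ of the next statement is \cite[Theorem 1.1]{HLY}.

\begin{proposition}\label{boundary}
For $a+b\ge p$, the critical pairs are those in Table~\ref{total}.
\end{proposition}
\begin{proof}
Let $a+b=p$. By Lemma~\ref{contain}(ii), the pair is critical exactly
when at least two sums are missing. The sums $0,2$ are missing exactly
when the neighbourhood $\Gamma(B)$ of $B$ in the path \eqref{path} lies
in $A^c$, a set of size $b$. Split $B$ into maximal strings of vertices
in positions $i,i+2,i+4,\dots$ along the path. Different strings have
disjoint neighbourhoods. A string of $k$ vertices has $k+1$ neighbours,
less one for each end of the path that it contains. No string contains
both ends, since $b<(p+1)/2$. Hence $|\Gamma(B)|\ge b$, with equality
exactly when every string contains an end. This says that $B=B_{r,s}$
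with $r+s=b$, and then $\Gamma(B)=K_{r,s}$. So $\Gamma(B)\subseteq A^c$
holds exactly for the listed pairs.

In general, $2h$ is missing exactly when $A\cap(2h-B)\subseteq\{h\}$,
and this intersection has at least $a+b-p$ points. If $a+b\ge p+2$, no
sum is missing, and every pair is critical. If $a+b=p+1$, then $2h$ is
missing exactly when $A$ and $2h-B$ cover $\F$ and meet in $h$ alone.
This is the listed form. By Lemma~\ref{contain}(ii), the pair is then
critical exactly when some sum is missing.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Proposition~\ref{boundary} covers $a+b\ge p$. In the interior,
Lemma~\ref{contain}(i) excludes $a=b$, and Propositions~\ref{smallb},
\ref{smallgap}, and~\ref{large} cover all pairs with $a>b$.
\end{proof}

\appendix
\section{The coefficient calculations}\label{checks}

Levels $2$ and $3$ of \eqref{urec} and \eqref{vrec} give
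\[
 u_2=(2e+1)\alpha,\qquad u_3=2e\beta,\qquad
 v_2=2u_2-3\eps\alpha,\qquad v_3=2u_3-3\eps\beta.
\]
Levels $4$ to $6$ give
\begin{align*}
 u_4&=2\eps\alpha u_2+3e\eps^2\alpha^2-(e+2)u_2^2,\\
 u_5&=2\eps\alpha u_3+6e\eps^2\alpha\beta-2(e+2)u_2u_3,\\
 u_6&=2\eps\alpha u_4+\eps^2\alpha u_2^2+3e\eps^2\beta^2
      -(e+2)(2u_2u_4+u_3^2)-\tfrac13\eps(e+3)u_2^3,\\
 v_4&=2u_4+\eps u_2^2-3\eps^2\alpha v_2,\\
 v_5&=2u_5+2\eps u_2u_3-3\eps^2(\alpha v_3+\beta v_2),\\
 v_6&=2u_6+\eps(2u_2u_4+u_3^2)-3\eps^2(\alpha v_4+\beta v_3).
\end{align*}
Substituting in this order, with $\eps=e+1$, produces the table of
Lemma~\ref{cubic}.

In \eqref{Q5}, the coefficient of $\alpha\beta$ is
\begin{multline*}
 -2(e^3-2e^2-13e-6)+(3e^3+e^2-23e-21)+(3e^3+11e^2+e-15)\\
 =4(e-1)(e+2)(e+3).
\end{multline*}
In \eqref{Q6}, the coefficient of $(e+3)\beta^2$ is
\[
 -(e^2-6e-3)+(3e+5)(e-3)=2(e-2)(e+3),
\]
and the coefficient of $\frac13(e+2)\alpha^3$ is
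\begin{multline*}
 (5e^4-11e^3-77e^2-67e-18)-(9e^4+3e^3-87e^2-123e-42)\\
 =-2(e-2)(e+2)(e+3)(2e+1).
\end{multline*}

In \eqref{Lj}, levels $3$ and $4$ use
\[
 (e+2)(e-3)-3(e+m)=d^2-10-3m,\qquad (e^2-3e-2)-(e+m)=d^2-6-m.
\]
For $m=3$, levels $5$ and $6$ use
\begin{align*}
 (e^3-2e^2-13e-6)-(e+3)^2&=(e+1)(e^2-4e-15),\\
 (e+2)(e^2-6e-3)-(e+3)^2&=(e+1)(e^2-6e-15).
\end{align*}

\begin{thebibliography}{99}

\bibitem{ANR95}
N. Alon, M. B. Nathanson, and I. Z. Ruzsa,
Adding distinct congruence classes modulo a prime,
\emph{Amer. Math. Monthly} \textbf{102} (1995), 250--255.

\bibitem{ANR96}
N. Alon, M. B. Nathanson, and I. Z. Ruzsa,
The polynomial method and restricted sums of congruence classes,
\emph{J. Number Theory} \textbf{56} (1996), 404--417.

\bibitem{BSZ}
C. Bachoc, O. Serra, and G. Z\'emor,
An analogue of Vosper's theorem for extension fields,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{163} (2017), 423--452.

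\bibitem{BF}
E. Ballico and C. Fontanari,
Weighted Gaussian maps,
\emph{Beitr\"age Algebra Geom.} \textbf{47} (2006), 63--66.

\bibitem{Cauchy}
A. L. Cauchy,
Recherches sur les nombres,
\emph{J. \'Ecole Polytech.} \textbf{9} (1813), 99--116.

\bibitem{CM}
C. Ciliberto and R. Miranda,
Gaussian maps for certain families of canonical curves,
in \emph{Complex Projective Geometry}, Cambridge Univ. Press, 1992.

\bibitem{Davenport}
H. Davenport,
On the addition of residue classes,
\emph{J. London Math. Soc.} \textbf{10} (1935), 30--32.

\bibitem{DGHM}
D. F. Daza Urbano, R. Gonz\'alez-Mart\'inez, M. Huicochea Mason, and
A. Montejano Cantoral,
One step further of an inverse theorem for the restricted set addition
in $\mathbb Z/p\mathbb Z$, arXiv:2410.20767.

\bibitem{DH}
J. A. Dias da Silva and Y. O. Hamidoune,
Cyclic spaces for Grassmann derivatives and additive theory,
\emph{Bull. London Math. Soc.} \textbf{26} (1994), 140--146.

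\bibitem{Karolyi}
G. K\'arolyi,
An inverse theorem for the restricted set addition in abelian groups,
\emph{J. Algebra} \textbf{290} (2005), 557--593.

\bibitem{KarolyiExceptional}
G. K\'arolyi,
Restricted set addition: the exceptional case of the
Erd\H{o}s--Heilbronn conjecture,
\emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 741--746.

\bibitem{HLY}
H. Li, Y. Li, and P. Yuan,
Critical restricted sumsets at the boundary $|A|+|B|=p$,
arXiv:2609.14544.

\bibitem{LLL}
J. Li, H. Long, and X. Liang,
Inverse theorems and non-arithmetic critical pairs for restricted
sumsets in $\mathbb Z_p$, arXiv:2609.10148.

\bibitem{LQ}
Liu and Qian, Theorem 1.5, Conjecture 1.7, and Proposition 3.4 of their
paper on the inverse problem for restricted sumsets, as reported in
\cite{HLY,ZL}.

\bibitem{Petrov}
F. Petrov,
Combinatorial results implied by many zero divisors in a group ring,
arXiv:1606.03256.

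\bibitem{Vosper}
A. G. Vosper,
The critical pairs of subsets of a group of prime order,
\emph{J. London Math. Soc.} \textbf{31} (1956), 200--205;
addendum, 280--282.

\bibitem{Yang}
G. Yang,
Linear algebraic method and the Erd\H{o}s--Heilbronn conjecture,
arXiv:2605.19542.

\bibitem{ZL}
W. Zhang and H. Li,
Critical pairs for mixed restricted sumsets in prime fields,
arXiv:2609.23343.

\end{thebibliography}
\end{document}
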